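\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\congestion}{\operatorname{cong}}
\newcommand{\fset}{\mathcal{F}}
\newcommand{\dset}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\title{A Short Proof of Lower Bounds on\\ Flow Sparsifiers with Steiner Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A flow sparsifier of a graph with $k$ terminals is a smaller graph that routes the same terminal demands, up to a factor called its quality. Chen, Tan and Yang proved that sparsifiers obtained by contraction, and their convex combinations, can be forced to have quality about $(\log k)^{0.3}$ even when they have about $k\cdot 2^{(\log k)^{0.7}}$ vertices.

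We give a short, self-contained proof of their theorem. The hard instance is a cubic graph of logarithmic girth, and the hard demand comes from a single random walk. The proof also gives more: for every $L\ge\sqrt{\log k}$, size $k\cdot 2^{L}$ forces quality $\Omega((\log k)/L)$. In particular, size $k\cdot 2^{\sqrt{\log k}}$ forces quality $\Omega(\sqrt{\log k})$.
\end{abstract}

\tableofcontents

\section{Introduction}

Vertex sparsification \cite{Moi09,LM10} replaces a large capacitated graph $G$, in which only $k$ \emph{terminals} matter, by a small graph on which later computations are cheaper. The small graph is a \emph{flow sparsifier of quality $q$} if every demand between terminals has the same congestion in the two graphs, up to a factor $q$. For sparsifiers with no vertices other than the terminals, the best possible quality lies between $\Omega(\sqrt{\log k/\log\log k})$ \cite{MM16} and $O(\log k/\log\log k)$ \cite{LM10}.

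One may hope to do better with some extra vertices, called \emph{Steiner nodes}. The usual way to build a sparsifier is to partition $V(G)$ into clusters and contract each of them, or to take a convex combination of such contractions. This leads to the question:
\[
\emph{How many clusters does contraction need in order to reach a given quality?}
\]
Chen, Tan and Yang \cite{CTY26} showed that a near-linear number of clusters does not suffice for constant quality.

\subsection{Our results}

We give a new proof of the main theorem of \cite{CTY26}.

\begin{theorem}[\cite{CTY26}]\label{thm:main}
Let $c_0=1/(\log_2 5+1)\approx 0.301$, and fix a small $\eps>0$. For all sufficiently large $k$, some graph with $k$ terminals has the following property. Every convex combination of its contraction-based flow sparsifiers of size at most $k\cdot 2^{(\log k)^{1-c_0+\eps}}$ has quality at least $(\log k)^{c_0-O(\eps)}$.
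\end{theorem}

We obtain it as a special case of the following tradeoff.

\begin{theorem}\label{thm:tradeoff}
For all integers $k\ge 2$ and $L\ge\sqrt{\log k}$, some graph with $k$ terminals has the following property. Every convex combination of its contraction-based flow sparsifiers of size at most $k\cdot 2^{L}$ has quality at least $(\log k)/(600L)$.
\end{theorem}

\textbf{Remark.} The argument of \cite{CTY26} covers quality exponents up to $c_0$, while Theorem~\ref{thm:tradeoff} covers all exponents up to $1/2$. At the other end of the range, taking $L=\Theta(\log k)$ shows that constant quality requires size $k^{1+\Omega(1)}$. As in \cite{CTY26}, nothing is claimed about sparsifiers that do not come from contraction.

\subsection{Technical Overview}

We keep the outer plan of \cite{CTY26}. We look for a demand that is cheap to route in the contracted graph $H$ but whose endpoints are far apart in $G$, and we raise capacities along short paths leading to the terminals. In \cite{CTY26}, $G$ is a random expander. The far pairs are extracted one at a time by a hierarchical clustering, which is analyzed by a union bound over all partitions, and they are linked to terminals by a max-flow min-cut argument. One random walk replaces all of these steps, and the only property of $G$ that it needs is large girth.

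\paragraph{The walk.}
Let $G$ be a cubic graph on about $k\cdot 2^{3L}$ vertices with girth larger than $\log k$. Start at a uniformly random vertex. Then alternately cross a random edge and jump to a random vertex of the current cluster, until $L$ edges have been crossed. Jumps are free in $H$, so the walk has length at most $L$ there. It is uniformly distributed at all times, so it loads all edges evenly, and its endpoints can be linked to terminals along paths fixed in advance.

\paragraph{Why it travels far in $G$.}
Suppose that every two terms of the walk were, in expectation, much closer than the girth. Then $G$ would behave like a tree. With probability about $1/3$, any given edge of the walk would separate the start from the end, and so would lie on the shortest path between them. But clusters are large, so the edges of the walk are typically at distance at least $L$ from each other. That shortest path would therefore have length $\Omega(L^2)=\Omega(\log k)$, a contradiction.

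\subsection{Related Work}

\paragraph{Flow sparsifiers and $0$-Extension.}
Without Steiner nodes, convex combinations of contractions can require quality $\Omega(\sqrt{\log k})$ \cite{EGK14}. This comes from the $0$-Extension integrality gap of \cite{CKR05}, which was later improved in \cite{ST21,CZ26}. With Steiner nodes, Chuzhoy \cite{Chu12} achieved constant quality with a size that depends on the capacity incident to the terminals. Chen and Tan \cite{CT24a} used high-girth expanders to prove an $\Omega(\log\log k)$ integrality gap for $0$-Extension with Steiner nodes.

\paragraph{Sources of the ideas.}
The closest work is \cite{CTY26}, from which we take the plan described above and the idea of averaging demands over a convex combination. Balancing the distance to the terminals against a logarithmic scale, which produces $\sqrt{\log k}$, goes back to \cite{CKR05}. The lower bounds for Steiner point removal \cite{CT24b,CCCZ26} combine this balance with high girth; in particular, \cite{CCCZ26} uses, as we do, that a short walk cannot bypass an edge of a short path. The drift of the simple random walk on a high-girth graph was used for embedding lower bounds in \cite{LMN02}. Alternating steps inside and between groups of vertices is familiar from the zig-zag product \cite{RVW02}. Our contribution is Lemma~\ref{lem:far}, a drift estimate that holds for an arbitrary partition, and its use as a demand.

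\section{Preliminaries}

Logarithms are binary. Let $G=(V,E,c)$ be an undirected graph with capacities $c(e)\ge1$ and terminal set $T\subseteq V$, and write $c(E)=\sum_{e\in E}c(e)$. The distance $\dist(u,v)$ is always measured in $G$; it counts edges and ignores capacities. The \emph{girth} is the length of a shortest cycle. The definitions below are those of \cite{CTY26}.

\paragraph{Partitions and contracted graphs.}
Let $\fset$ be a partition of $V$ into \emph{clusters}, no two terminals sharing a cluster. Clusters need not be connected. We write $F(v)$ for the cluster of $v$. Contracting every cluster to a node, keeping parallel edges and dropping loops, gives a \emph{contraction-based flow sparsifier} $H$ of \emph{size} $|\fset|$. The edges of $H$ keep their capacities, and a terminal $t$ is identified with the node $F(t)$.

\paragraph{Demands, flows, and congestions.}
A \emph{demand} $\dset$ gives a value $\dset_{t,t'}\ge0$, not always zero, to each unordered pair of distinct terminals. Its \emph{congestion} $\congestion_G(\dset)$ is the least $\lambda$ such that one can simultaneously send $\dset_{t,t'}$ units of flow between each pair $t,t'$ with load at most $\lambda c(e)$ on each edge $e$. A unit of flow between $t$ and $t'$ contributes at least $\dist(t,t')$ to the total load of all edges. Hence
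\begin{equation}\label{eq:volume}
\congestion_G(\dset)\ \ge\ \frac{1}{c(E)}\sum_{\{t,t'\}}\dset_{t,t'}\cdot\dist(t,t').
\end{equation}

\paragraph{Flow sparsifiers and their quality.}
A graph $H$ containing $T$ has \emph{quality} $q\ge1$ if $\congestion_H(\dset)\le\congestion_G(\dset)\le q\cdot\congestion_H(\dset)$ for all demands $\dset$. A \emph{convex combination} of size at most $s$ is a distribution $\mu$ on contraction-based flow sparsifiers of size at most $s$. Its quality is that of the graph $H_\mu$, which consists of one copy of each $H$ in the support, with capacities multiplied by $\mu(H)$, all glued along $T$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:tradeoff}}

To deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:tradeoff}, take $L=\lceil(\log k)^{1-c_0+\eps}\rceil$. Then $L\ge\sqrt{\log k}$ because $c_0<1/2$. The quality is at least $(\log k)^{c_0-\eps}/1200$, which exceeds $(\log k)^{c_0-2\eps}$ for large $k$.

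We now prove Theorem~\ref{thm:tradeoff}. Quality is always at least $1$, so there is nothing to prove if $600L>\log k$. We therefore assume
\begin{equation}\label{eq:range}
600L\ \le\ \log k\ \le\ L^2,\qquad\text{and in particular}\qquad L\ge600 .
\end{equation}

\textbf{Organization of this section.} Section~\ref{sec:graph} builds the graph, Section~\ref{sec:demand} builds the demand, and Section~\ref{sec:complete} compares its two congestions. The main lemma is proved in Section~\ref{sec:far}.

\subsection{Construction of the hard instance: graph and edge capacities}\label{sec:graph}

We use a classical result of Erd\H{o}s and S\'achs. Its standard proof is recalled in Section~\ref{sec:missing}.

\begin{lemma}[\cite{ES63}; see also \cite{Big98}]\label{lem:girth}
For every integer $g\ge2$ there is a connected $3$-regular graph with $2^{g+2}$ vertices and girth larger than $g$.
\end{lemma}

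Let $G=(V,E)$ be this graph for $g=\lfloor\log k\rfloor+3L-2$, and let $n=|V|$. Then
\begin{equation}\label{eq:n}
k\cdot2^{3L-1}<n\le k\cdot 2^{3L}\qquad\text{and}\qquad g\ge\log k .
\end{equation}

\paragraph{Terminals.}
Take a maximal set of vertices with pairwise distances larger than $6L$. The balls of radius $3L$ around them are disjoint. Each ball has at least $2^{3L}$ vertices, since $G$ is cubic and its girth exceeds $6L$. By \eqref{eq:n} the set has at most $k$ vertices. Extend it arbitrarily to a set $T$ of exactly $k$ terminals. By maximality, we can fix for every $v\in V$ a path $R_v$ of length at most $6L$ from $v$ to some terminal $\tau(v)$.

\paragraph{Edge capacities.}
Set $c(e)=L+2\,|\{v\in V: e\in R_v\}|$. As $|E|=3n/2$, we have
\begin{equation}\label{eq:cap}
c(E)\ \le\ \tfrac32 nL+2n\cdot 6L\ \le\ 14\,nL .
\end{equation}

\subsection{Construction of the hard instance: the demand on terminals}\label{sec:demand}

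Let $\mu$ be a convex combination of size at most $k\cdot2^L$. Draw $H$ from $\mu$ and let $\fset$ be its partition. Then generate a sequence
\[
u_1,\ v_1,\ u_2,\ v_2,\ \ldots,\ u_L,\ v_L
\]
by the following rules, using fresh randomness at each step:
\begin{itemize}
\item $u_1$ is a uniformly random vertex of $G$;
\item $v_i$ is a uniformly random neighbor of $u_i$ in $G$, and $e_i$ denotes the edge $u_iv_i$;
\item $u_{i+1}$ is a uniformly random vertex of the cluster $F(v_i)$.
\end{itemize}
Both kinds of step preserve the uniform distribution on $V$. So, conditioned on $H$, every term of the sequence is a uniform vertex, and every $(u_i,v_i)$ is a uniform oriented edge.

\begin{lemma}\label{lem:far}
There are two fixed positions in the sequence whose terms $x$ and $y$ satisfy $\E[\dist(x,y)]>(\log k)/20$. The expectation is over both $H$ and the sequence.
\end{lemma}

With $x$ and $y$ as in Lemma~\ref{lem:far}, and $x$ the earlier of the two, define for distinct terminals $t,t'$
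\[
\dset_{t,t'}=n\cdot\Pr\big[\{\tau(x),\tau(y)\}=\{t,t'\}\big].
\]

\subsection{Completing the proof of Theorem \ref{thm:tradeoff}}\label{sec:complete}

The theorem follows from the next two lemmas.

\begin{lemma}\label{lem:G}
$\congestion_G(\dset)\ge(\log k)/(600L)$.
\end{lemma}
\begin{proof}
By the triangle inequality, Lemma~\ref{lem:far} and \eqref{eq:range},
\[
\sum_{\{t,t'\}}\dset_{t,t'}\cdot\dist(t,t')
= n\cdot\E[\dist(\tau(x),\tau(y))]
\ge n\Big(\frac{\log k}{20}-12L\Big)
\ge\frac{3n\log k}{100}.
\]
Now \eqref{eq:volume} and \eqref{eq:cap} give $\congestion_G(\dset)\ge 3(\log k)/(1400L)$.
\end{proof}

\begin{lemma}\label{lem:H}
$\congestion_{H_\mu}(\dset)\le1$.
\end{lemma}
\begin{proof}
Follow $R_x$ backwards, then the edges $e_i$ that the sequence crosses between $x$ and $y$, then $R_y$. Since $v_i$ and $u_{i+1}$ share a cluster, after dropping loops this is a walk in $H$ from $\tau(x)$ to $\tau(y)$. For each outcome of the experiment with $\tau(x)\ne\tau(y)$, of probability $p$ say, send $np$ units of flow along a $\tau(x)$--$\tau(y)$ path contained in this walk, in the copy of $H$ inside $H_\mu$. This routes $\dset$.

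Given $H$, the vertices $x,y$ and the edges $e_i$ are each uniform. So the load on an edge $e$ in the copy of $H$ is at most
\[
n\,\mu(H)\left(\frac{L}{|E|}+2\cdot\frac{|\{v: e\in R_v\}|}{n}\right)\ \le\ \mu(H)\,c(e),
\]
which is its capacity in $H_\mu$.
\end{proof}

\section{Proof of Lemma \ref{lem:far}}\label{sec:far}

Suppose, for a contradiction, that every two terms of the sequence have expected distance at most $(\log k)/20$. For each pair $a,b\in V$, fix a shortest path $P(a,b)$ in $G$. We show that the path $P=P(u_1,v_L)$ is too long. Fix an index $i\in\{1,\ldots,L\}$.

\paragraph{Step 1. The edge $e_i$ lies on $P$ with probability at least $11/60$.}
If $e_i\notin P$, then at least one of the following three events occurs.
\begin{enumerate}
\item \emph{$e_i$ lies on $P(u_1,u_i)$.} Given $u_1$ and $u_i$, the edge $e_i$ is uniform among the three edges at $u_i$. A path ending at $u_i$ contains at most one of them. So this event has probability at most $1/3$.

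\item \emph{$e_i$ lies on $P(v_i,v_L)$.} Given $H$ and $v_i$, the edge $e_i$ is uniform among the three edges at $v_i$, because $(u_i,v_i)$ is a uniform oriented edge. Under the same conditioning it is independent of the later terms of the sequence. So this event also has probability at most $1/3$.

\item \emph{$e_i$ lies on none of $P(u_1,u_i)$, $P$ and $P(v_i,v_L)$.} These three paths then form a walk from $u_i$ to $v_i$ that avoids $e_i$. As the girth exceeds $g$, their total length is at least $g\ge\log k$. By our assumption, their expected total length is at most $3(\log k)/20$. By Markov's inequality, this event has probability at most $3/20$.
\end{enumerate}
Hence $\Pr[e_i\in P]\ge1-\frac13-\frac13-\frac3{20}=\frac{11}{60}$.

\paragraph{Step 2. The vertex $u_i$ is almost always far from its predecessors.}
Call $u_i$ \emph{fresh} if $\dist(u_i,u_j)\ge L$ for all $j<i$. The vertex $u_1$ is always fresh, so let $i\ge2$. Since $G$ is cubic, at most $L\cdot2^{L+1}$ vertices are at distance less than $L$ from $\{u_1,\ldots,u_{i-1}\}$. Given $H$ and all earlier terms, $u_i$ is uniform in $F(v_{i-1})$. Given $H$ alone, $v_{i-1}$ is uniform in $V$, so $1/|F(v_{i-1})|$ has mean $|\fset|/n\le k2^L/n$. By \eqref{eq:n} and \eqref{eq:range},
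\[
\Pr[u_i\text{ is not fresh}]\ \le\ L\cdot2^{L+1}\cdot\frac{k2^L}{n}\ \le\ \frac{4L}{2^{L}}\ \le\ \frac1{60}.
\]

\paragraph{Step 3. Counting.}
Let $N$ be the number of indices $i$ for which $u_i$ is fresh and lies on $P$. Steps 1 and 2 give $\E[N]\ge L\cdot(\frac{11}{60}-\frac1{60})=L/6$. These $N$ vertices are pairwise at distance at least $L$, so $P$ has length at least $L(N-1)$. By \eqref{eq:range},
\[
\E[\dist(u_1,v_L)]\ \ge\ L\Big(\frac L6-1\Big)\ \ge\ \frac{L^2}{12}\ \ge\ \frac{\log k}{12}.
\]
This contradicts our assumption. \qed

\section{Proof of Lemma \ref{lem:girth}}\label{sec:missing}

The following exchange argument is classical \cite{ES63,Big98}. Take a cycle on $n=2^{g+2}$ vertices, and add to it a largest matching $M$ of new edges such that the girth stays larger than $g$. It suffices to show that $M$ is perfect.

If it is not, then two vertices $p,q$ have degree $2$, since $n$ is even. Each has at most $2^{g+1}-1$ vertices within distance $g$, so some vertex $w$ is at distance more than $g$ from both. If $w$ were unmatched, we could add $pw$ to $M$. So $ww'\in M$ for some $w'$, which is at distance at least $g$ from both $p$ and $q$.

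Replace $ww'$ by $pw$ and $qw'$. A cycle through a new edge contains a path of old edges that either joins $\{p,q\}$ to $\{w,w'\}$, or joins $w$ to $w'$ without using $ww'$. In both cases the path has at least $g$ edges, so the cycle has more than $g$. This contradicts the choice of $M$. \qed

\begin{thebibliography}{CCCZ26}

\bibitem[Big98]{Big98}
N.~Biggs. Constructions for cubic graphs with large girth. \emph{Electron. J. Combin.}, 5:A1, 1998.

\bibitem[CCCZ26]{CCCZ26}
K.~Chandrasekaran, C.~Chekuri, Q.~Chen, and W.~Zhu. Improved lower bound for Steiner point removal. arXiv:2610.00177, 2026.

\bibitem[Chu12]{Chu12}
J.~Chuzhoy. On vertex sparsifiers with Steiner nodes. In \emph{STOC}, 2012.

\bibitem[CKR05]{CKR05}
G.~C\u{a}linescu, H.~Karloff, and Y.~Rabani. Approximation algorithms for the 0-extension problem. \emph{SIAM J. Comput.}, 34(2):358--372, 2005.

\bibitem[CT24a]{CT24a}
Y.~Chen and Z.~Tan. Lower bounds on 0-extension with Steiner nodes. In \emph{ICALP}, 2024. arXiv:2401.09585.

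\bibitem[CT24b]{CT24b}
Y.~Chen and Z.~Tan. An $\tilde\Omega(\sqrt{\log|T|})$ lower bound for Steiner point removal. In \emph{SODA}, 2024.

\bibitem[CTY26]{CTY26}
Y.~Chen, Z.~Tan, and M.~Yang. Lower bounds on flow sparsifiers with Steiner nodes. arXiv:2602.12645, 2026.

\bibitem[CZ26]{CZ26}
Q.~Chen and W.~Zhu. Almost tight hardness of approximation for 0-extension. arXiv:2611.33928, 2026.

\bibitem[EGK+14]{EGK14}
M.~Englert, A.~Gupta, R.~Krauthgamer, H.~R\"acke, I.~Talgam-Cohen, and K.~Talwar. Vertex sparsifiers: New results from old techniques. \emph{SIAM J. Comput.}, 43(4), 2014. arXiv:1006.4586.

\bibitem[ES63]{ES63}
P.~Erd\H{o}s and H.~Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}, 12:251--257, 1963.

\bibitem[LM10]{LM10}
F.~T. Leighton and A.~Moitra. Extensions and limits to vertex sparsification. In \emph{STOC}, 2010.

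\bibitem[LMN02]{LMN02}
N.~Linial, A.~Magen, and A.~Naor. Girth and Euclidean distortion. \emph{Geom. Funct. Anal.}, 12, 2002.

\bibitem[MM16]{MM16}
K.~Makarychev and Y.~Makarychev. Metric extension operators, vertex sparsifiers and Lipschitz extendability. \emph{Israel J. Math.}, 212, 2016.

\bibitem[Moi09]{Moi09}
A.~Moitra. Approximation algorithms for multicommodity-type problems with guarantees independent of the graph size. In \emph{FOCS}, 2009.

\bibitem[RVW02]{RVW02}
O.~Reingold, S.~Vadhan, and A.~Wigderson. Entropy waves, the zig-zag graph product, and new constant-degree expanders. \emph{Ann. of Math.}, 155, 2002.

\bibitem[ST21]{ST21}
R.~Schwartz and N.~Tur. The metric relaxation for 0-extension admits an $\Omega(\log^{2/3}k)$ gap. In \emph{STOC}, 2021.

\end{thebibliography}

\end{document}
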